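\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{que}[prop]{Question}
\newtheorem{say}[prop]{}
\newtheorem{defn}[prop]{Definition}
\newtheorem{expl}[prop]{Example}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\QM}{\mathrm{QM}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\rdiv}{\mathrm{div}}

\numberwithin{equation}{section}

\title{A short proof of the connectedness of Koll\'ar valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

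\begin{document}

\begin{abstract}
We give a short proof of the theorem of Liu and Xu that the Koll\'ar valuations in the dual complex of a complement of a klt singularity form a path connected set. The proof uses neither normalized volumes nor the ACC for log canonical thresholds, and it produces piecewise linear paths.
\end{abstract}

\maketitle

\section{Introduction}

The local theory of K-stability leads to a problem in birational geometry: to recognize the valuations over a klt singularity whose associated graded ring is finitely generated. Following the global work \cite{LXZ22}, Xu and Zhuang \cite{XZ25} proved finite generation for the class below, which we define as in \cite{LX24}.

\begin{defn}
A \emph{Koll\'ar model} of a klt singularity $x\in (X,\Delta)$ is a model $\mu\colon Z\to X$, whose exceptional locus is a reduced divisor $E$, together with a $\bQ$-divisor $B\ge 0$ such that
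\begin{enumerate}
\item $(Z,E+B)$ is qdlt and $\lfloor E+B\rfloor=E$;
\item $-(K_Z+E+B)$ is ample and $K_Z+E+B\ge \mu^*(K_X+\Delta)$.
\end{enumerate}
A valuation centered at $x$ is a \emph{Koll\'ar valuation} if it lies in $\QM(Z,E)$ for some Koll\'ar model.
\end{defn}

Let $D$ be a $\bQ$-complement whose only lc center is $x$. Up to scaling, the lc places of $(X,\Delta+D)$ are the points of the dual complex $\cD(X,\Delta+D)$. The Koll\'ar valuations among them form a subset $\cD^{\rm KV}(X,\Delta+D)$.

\begin{que}[\cite{LX24}]
What is the shape of $\cD^{\rm KV}(X,\Delta+D)$?
\end{que}

This subset is nonempty by \cite{Xu14}, but it can be complicated. It need not be a finite union of rational open simplices \cite[Example 3.5]{LX24}, and it can fail to be locally closed on some open simplex of every finite triangulation \cite{Liu26}. Nevertheless, Liu and Xu showed that it is always path connected \cite[Theorem 1.7]{LX24}. The purpose of this note is to give a simpler proof of their theorem, in a slightly more precise form.

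\begin{thm}\label{thm-connected}
For every klt singularity $x\in (X,\Delta)$ and every $\bQ$-complement $D$ whose only lc center is $x$, the set $\cD^{\rm KV}(X,\Delta+D)$ is path connected.

More precisely, any two of its points lie in a connected subcomplex of $\cD(X,\Delta+D)$, for the triangulation given by a suitable log resolution, which consists entirely of Koll\'ar valuations.
\end{thm}

The only earlier proof we know is the one in \cite{LX24}. It follows the minimizer of the normalized volume along a segment of boundaries. It thus depends on the existence, quasi-monomiality and uniqueness of the minimizer \cite{Blu18,Xu20,XZ21} and on the theorem that the minimizer is a Koll\'ar valuation \cite{XZ25}, all extended to real coefficients. It also uses approximation by Koll\'ar components and the ACC for log canonical thresholds \cite{HMX14}.

We work on one log resolution and maximize a piecewise linear function instead. If $F$ is an exceptional divisor with $-F$ ample, then the maximizers of $w\mapsto w(F)$ on the dual complex form a connected subcomplex of Koll\'ar valuations. Ampleness is a convex condition, so we can move $F$ along a segment, and the resulting subcomplexes form a finite chain. Ties between maximizers are never broken; they are what joins one link of the chain to the next. The only deep input is the existence of log canonical models for klt pairs \cite{BCHM}, which is used once.

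Several ideas come from earlier work. Encoding the two endpoints by complements and interpolating linearly is taken from \cite{LX24}. Proposition \ref{prop-model} is a variant of the construction of Koll\'ar components in \cite[Lemma 1]{Xu14} (see also \cite{Pro00}) and of the construction of Koll\'ar models from special complements in \cite[Section 3]{XZ25}. Both rest on an ample divisor on a resolution. We prove it directly, reading off log discrepancies from an ideal as Blum does for a single divisor in \cite[Section 4]{Blu21}. Connecting two models by varying an ample divisor is in the spirit of \cite{HM13}.

\medskip

\noindent{\bf Notation and Conventions}: The ground field is algebraically closed of characteristic $0$, and our terminology is that of \cite{KM98}. We write $X=\Spec(R)$, where $(R,\fm)$ is local and essentially of finite type, with closed point $x$. Results on varieties are applied after spreading out. We assume $\dim X\ge 2$, since otherwise the dual complex is a point. A \emph{model} is a normal scheme, projective and birational over $X$. Log resolutions are models, and ample and nef are meant over $X$. As $R$ is local, every $\bQ$-Cartier $\bQ$-divisor on $X$ is $\bQ$-linearly trivial. A \emph{$\bQ$-complement} is a $\bQ$-Cartier $\bQ$-divisor $\Gamma\ge 0$ such that $(X,\Delta+\Gamma)$ is lc and has $x$ as an lc center.

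Valuations are nontrivial and have a center on $X$, and $A$ denotes the log discrepancy. For qdlt pairs and the sets $\QM(Z,E)$ of quasi-monomial valuations, see \cite[Section 2]{XZ25}. Recall that dlt pairs are qdlt, and that the lc places of a qdlt pair $(Z,E+B)$ with $\lfloor E+B\rfloor=E$ are exactly the valuations in $\QM(Z,E)$.

\section{Connectedness}\label{s-connected}

This section proves Theorem \ref{thm-connected}, leaving the construction in Proposition \ref{prop-model} to Section \ref{s-model}.

\begin{say}\label{say-tools}
We use the following standard results.
\begin{enumerate}
\item (Hironaka) Given a pair on $X$ and finitely many nonzero ideals, there is a common log resolution which is a composition of blow-ups with centers of codimension at least two. In particular, it carries an exceptional divisor $G$ with $-G$ ample.
\item (Negativity) If $\mu\colon Z\to X$ is a model and $F$ is an exceptional $\bQ$-Cartier $\bQ$-divisor with $-F$ ample, then $F\ge 0$ by \cite[Lemma 3.39]{KM98}. Moreover $\Supp(F)=\Ex(\mu)$, since $F$ is negative on every contracted curve.
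\item (Koll\'ar--Shokurov, \cite[Theorem 5.48]{KM98}) If $x$ is the only lc center of an lc pair $(X,\Delta+\Gamma)$, then on any log resolution the union of the prime divisors of log discrepancy $0$ is connected. That is, the finite complex $\cD(X,\Delta+\Gamma)$ is connected.
\item (\cite[Theorem 1.2]{BCHM}) If $Y\to X$ is a model and $(Y,\Theta)$ is klt, then $(Y,\Theta)$ has a log canonical model over $X$. This is a birational contraction $\phi\colon Y\dashrightarrow Z$ to a model $Z$ such that $K_Z+\phi_*\Theta$ is ample and, for sufficiently divisible $m$,
\[
H^0(Z,m(K_Z+\phi_*\Theta))=H^0(Y,m(K_Y+\Theta))\, .
\]
\end{enumerate}
\end{say}

\begin{say}\label{say-max}
Fix $x\in(X,\Delta)$ and $D$ as in Theorem \ref{thm-connected}. We abbreviate the two spaces to $\cD^{\rm KV}\subseteq \cD$, and we fix the scaling by
\[
\cD=\{w\mid A_{X,\Delta}(w)=w(D)=1\}\, .
\]
If $F$ is a $\bQ$-Cartier $\bQ$-divisor on a model, let $\Sigma(F)\subseteq \cD$ be the set where $w\mapsto w(F)$ attains its maximum. Define $\Sigma(\fc)$ in the same way for a nonzero ideal $\fc\subseteq R$.

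Let $\pi\colon Y\to X$ be a log resolution of $(X,\Delta+D)$. Let $S_1,\dots,S_p$ be the prime divisors on $Y$ with $A_{X,\Delta+D}(S_i)=0$. They lie over $x$, so they are exceptional. Put
\[
a_i=A_{X,\Delta}(S_i)=\ord_{S_i}(D)\in \bQ_{>0}\, .
\]
The lc places of $(X,\Delta+D)$ are the valuations in $\QM(Y,\sum S_i)$. This triangulates $\cD$, with vertices $u_i=\ord_{S_i}/a_i$ and one simplex for each stratum of $\sum S_i$. If $F$ is an exceptional $\bQ$-divisor on $Y$, then $\Supp(F)\cup\bigcup S_i$ is simple normal crossing, so $w\mapsto w(F)$ is affine on every simplex. Hence $\Sigma(F)$ is a nonempty subcomplex: it is the union of the simplices all of whose vertices maximize $u_i(F)$.

Finally, a \emph{Koll\'ar subset} is a nonempty set of the form $\cD\cap \QM(Z,E)$, where $(Z,E+B)$ is a Koll\'ar model. By definition, $\cD^{\rm KV}$ is the union of the Koll\'ar subsets.
\end{say}

\begin{lem}\label{lem-subset}
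Every Koll\'ar subset $P$ is path connected, and $P=\Sigma(\fc)$ for some $\fm$-primary ideal $\fc$.
\end{lem}

\begin{proof}
Let $P$ come from the Koll\'ar model $\mu\colon (Z,E+B)\to X$. Take a general member $H$ of $|-m(K_Z+E+B)|$ for a sufficiently divisible $m\ge 2$. By Bertini's theorem on a log resolution, $(Z,E+B+\frac1m H)$ is lc with the same lc places as $(Z,E+B)$. The divisor $\Gamma=\mu_*(B+\frac1m H)-\Delta$ is effective, because $K_Z+E+B\ge\mu^*(K_X+\Delta)$. Since $K_Z+E+B+\frac1m H\sim_{\bQ}0$, the divisor $\Gamma$ is $\bQ$-Cartier and
\[
K_Z+E+B+\tfrac1m H=\mu^*(K_X+\Delta+\Gamma)\, .
\]
So $(X,\Delta+\Gamma)$ is lc, and its set of lc places is $\QM(Z,E)$. In particular, $w(\Gamma)\le 1$ for all $w\in \cD$, with equality exactly on $P$.

The pair $(X,\Delta+\frac12(D+\Gamma))$ is lc, and its lc places are the common lc places of $(X,\Delta+D)$ and $(X,\Delta+\Gamma)$. Thus its only lc center is $x$ and its dual complex is $P$. By \ref{say-tools}(3), $P$ is path connected.

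Write $r\Gamma=\rdiv(g)$ with $r>0$ and $g\in R$. The function $w\mapsto w(\fm)$ is continuous and positive on the compact space $\cD$, so there is an integer $\ell$ with $w(\fm^{\ell})\ge r\ge w(g)$ for all $w\in\cD$. The ideal $\fc=(g)+\fm^{\ell}$ then satisfies $w(\fc)=r\,w(\Gamma)$ on $\cD$. Hence it is $\fm$-primary and $\Sigma(\fc)=P$.
\end{proof}

Ampleness gives a statement in the opposite direction.

\begin{prop}\label{prop-model}
Let $\pi\colon Y\to X$ be a log resolution of $(X,\Delta+D)$, and let $F$ be an exceptional $\bQ$-divisor on $Y$ with $-F$ ample. Then $\Sigma(F)$ is a Koll\'ar subset.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm-connected}]
Let $v_0,v_1\in\cD^{\rm KV}$. For $j=0,1$, choose a Koll\'ar subset $P_j$ containing $v_j$, and write $P_j=\Sigma(\fc_j)$ as in Lemma \ref{lem-subset}. Take a log resolution $Y$ of $(X,\Delta+D)$, $\fc_0$ and $\fc_1$, with an exceptional divisor $G$ such that $-G$ is ample. Write $\fc_j\cO_Y=\cO_Y(-C_j)$. Then $C_j$ is exceptional, $-C_j$ is nef, and $P_j=\Sigma(C_j)$.

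There are finitely many vertices $u_i$. So for a small rational $\delta>0$, every vertex that maximizes $u_i(C_j+\delta G)$ also maximizes $u_i(C_j)$. Fix such a $\delta$ and set
\[
F_t=(1-t)C_0+tC_1+\delta G,\qquad t\in[0,1]\, .
\]
Then $-F_t$ is ample for all $t$. By \ref{say-max}, we have $\Sigma(F_0)\subseteq P_0$ and $\Sigma(F_1)\subseteq P_1$.

The functions $t\mapsto u_i(F_t)$ are affine with rational coefficients. Hence there are rational numbers $0=t_0<\dots<t_n=1$ such that on each interval $[t_{k-1},t_k]$, one of these functions is at least as large as all the others. The corresponding vertex lies in both $\Sigma(F_{t_{k-1}})$ and $\Sigma(F_{t_k})$. Therefore any two consecutive subcomplexes in the list
\[
P_0,\ \Sigma(F_{t_0}),\ \Sigma(F_{t_1}),\ \dots,\ \Sigma(F_{t_n}),\ P_1
\]
intersect. By Proposition \ref{prop-model} they are all Koll\'ar subsets, and so by Lemma \ref{lem-subset} they are all path connected. Their union is a path connected subcomplex which is contained in $\cD^{\rm KV}$ and contains $v_0$ and $v_1$.
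\end{proof}

\section{Koll\'ar models from ample divisors}\label{s-model}

\begin{proof}[Proof of Proposition \ref{prop-model}]
We keep the notation of \ref{say-max}. By \ref{say-tools}(2), $F\ge 0$ and $u_i(F)>0$ for all $i$. After rescaling $F$, we may assume that the maximum of $w(F)$ on $\cD$ is $1$. Set
\[
I=\{i\mid u_i(F)=1\},\qquad S=\sum_{i\in I}S_i,\qquad M=\sum_{i\in I}a_iS_i\, .
\]
Then $\Sigma(F)=\cD\cap\QM(Y,S)$. The effective divisors $F$ and $\pi^*D$ both have coefficient $a_i$ along $S_i$ for $i\in I$. Hence
\begin{equation}\label{eq-below}
M\le F,\qquad M\le \pi^*D,
\end{equation}
and $F-M$ has no component in common with $S$. As $\Ex(\pi)$ is simple normal crossing, the open set $U=Y\setminus\Supp(F-M)$ contains the generic point of every stratum of $S$.

\medskip

\noindent\emph{Step 1: construction of the model.} Fix a rational $\varepsilon\in(0,1)$ with $2\varepsilon a_i<1$ for all $i$, and write
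\[
\pi^*(K_X+\Delta+(1-\varepsilon)D)-\varepsilon M=K_Y+\Theta-N,
\]
where $\Theta$ and $N$ are effective without common components. Since $(X,\Delta+(1-\varepsilon)D)$ is klt, so is $(Y,\Theta)$. The divisor $N$ is exceptional. It has no component in common with $M$, because the coefficient of $S_i$ in $\Theta-N$ is $1-2\varepsilon a_i>0$ for $i\in I$.

Let $\phi\colon Y\dashrightarrow Z$ be the log canonical model of $(Y,\Theta)$ given by \ref{say-tools}(4), with structure map $\mu\colon Z\to X$. Put $M_Z=\phi_*M$, $E=\phi_*S$ and $\Delta_Z=\mu_*^{-1}\Delta$. As $K_Y+\Theta\sim_{\bQ}N-\varepsilon M$, the exceptional divisor $\phi_*N-\varepsilon M_Z$ is ample. By \ref{say-tools}(2) its negative is effective, which forces $\phi_*N=0$. Thus $-M_Z$ is ample and $\Ex(\mu)=E$. Since $a_i=A_{X,\Delta}(S_i)$, we have
\begin{equation}\label{eq-canonical}
K_Z+E+\Delta_Z=\mu^*(K_X+\Delta)+M_Z\, .
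\end{equation}
So $-(K_Z+E+\Delta_Z)$ is ample and $K_Z+E+\Delta_Z\ge\mu^*(K_X+\Delta)$.

\medskip

\noindent\emph{Step 2: $\phi$ is an open immersion on $U$.} Take $m$ sufficiently divisible, so that in particular $-mM_Z$ and $-mF$ are very ample and $mD=\rdiv(h)$ for some $h\in R$. Since $N$ is effective, exceptional, and shares no component with $M$,
\[
\fa:=H^0(Z,-mM_Z)=H^0(Y,\tfrac{m}{\varepsilon}N-mM)=\{f\in R\mid \ord_{S_i}(f)\ge ma_i \mbox{ for all } i\in I\}\, .
\]
By \eqref{eq-below}, this ideal contains both $h$ and the ideal $\fb:=H^0(Y,-mF)$.

Choose generators of $\fb$ and extend them to generators of $\fa$. The shorter list embeds $Y$ in a projective space over $X$. The longer list embeds $Z$, and so it defines the map $\phi$. On $U$, both lists generate the same invertible sheaf $\cO_U(-mF)=\cO_U(-mM)$. Hence $\phi|_U$ is a morphism whose composition with a linear projection is an immersion. Thus $\phi|_U$ is an immersion, and it is open because it is birational. We now regard $U$ as an open subset of $Z$. On it, $E+\Delta_Z$ equals $S+\pi_*^{-1}\Delta$, which has simple normal crossing support.

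\medskip

\noindent\emph{Step 3: $(Z,E+\Delta_Z)$ is dlt.} Let $w$ be any quasi-monomial valuation, scaled so that $A_{X,\Delta}(w)=1$. We have $\fa\cO_Z=\cO_Z(-mM_Z)$ and $\fb\cO_Y=\cO_Y(-mF)$. So $h\in\fa$ gives $w(M_Z)\le w(D)$, and $\fb\subseteq \fa$ gives $w(M_Z)\le w(F)$. By \eqref{eq-canonical},
\[
A_{Z,E+\Delta_Z}(w)=1-w(M_Z)\ge \max\{1-w(D),\ 1-w(F)\}\, .
\]
Here $1-w(D)=A_{X,\Delta+D}(w)\ge 0$, so $(Z,E+\Delta_Z)$ is lc. If $w$ is an lc place of this pair, then $w(D)=1$ and $w(F)\ge 1$. The first condition says that $w\in\cD$, and the second then says that $w\in\Sigma(F)$. In particular $w\in\QM(Y,S)$, so $w$ is centered at a point of $U$.

Therefore $(Z,E+\Delta_Z)$ is dlt with $\lfloor E+\Delta_Z\rfloor=E$, and by Step 1 it is a Koll\'ar model. Every valuation in $\QM(Z,E)$ or $\QM(Y,S)$ is centered at a point of $U$, where $(Z,E)$ and $(Y,S)$ agree. So these two sets are equal, and $\Sigma(F)=\cD\cap\QM(Z,E)$.
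\end{proof}

The following example shows how ampleness selects the subcomplex. It should be compared with the dichotomy for one dimensional dual complexes in \cite[Theorem 1.9]{LX24}.

\begin{expl}
Let $X$ be a Du Val singularity and $\Delta=0$. Let $D=\frac{c}{2}(H_1+H_2)$, where $H_1,H_2$ are general hyperplane sections through $x$ and $c={\rm lct}(\fm)$. On the minimal resolution, the $S_i$ are the curves of largest multiplicity in the fundamental cycle, and $a_i=1$. For an exceptional $\bQ$-divisor $F$, write $f_i=\ord_{S_i}(F)$.

In type $A_n$, the complex $\cD$ is the chain $S_1,\dots,S_n$, and $-F$ is ample exactly when the sequence $0,f_1,\dots,f_n,0$ is strictly concave. So $\Sigma(F)$ is a vertex or an edge, and every vertex and every edge occurs. Hence $\cD^{\rm KV}=\cD$.

In type $D_n$ with $n\ge 5$, the complex $\cD$ is a chain $S_1,\dots,S_p$ with $p=n-3$, where $S_p$ is the branch curve. Suppose $-F$ is ample. The two end curves meeting $S_p$ then have coefficients $f',f''>\frac12f_p$, and $2f_p>f_{p-1}+f'+f''$. Thus $f_p>f_{p-1}$, and concavity gives $f_1<\dots<f_p$. So $\Sigma(F)$ is always the endpoint $u_p$.
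\end{expl}

\begin{thebibliography}{BCHM10}

\bibitem[BCHM10]{BCHM}
C.~Birkar, P.~Cascini, C.~D.~Hacon and J.~M\textsuperscript{c}Kernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[Blu18]{Blu18}
H.~Blum, \emph{Existence of valuations with smallest normalized volume}, Compos. Math. \textbf{154} (2018), 820--849.

\bibitem[Blu21]{Blu21}
H.~Blum, \emph{On divisors computing MLD's and LCT's}, Bull. Korean Math. Soc. \textbf{58} (2021); arXiv:1605.09662.

\bibitem[HM13]{HM13}
C.~D.~Hacon and J.~M\textsuperscript{c}Kernan, \emph{The Sarkisov program}, J. Algebraic Geom. \textbf{22} (2013), 389--405.

\bibitem[HMX14]{HMX14}
C.~D.~Hacon, J.~M\textsuperscript{c}Kernan and C.~Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. (2) \textbf{180} (2014), 523--571.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics, vol.~134, Cambridge University Press, 1998.

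\bibitem[Liu26]{Liu26}
Y.~Liu, \emph{Special valuations and automorphisms of affine log Calabi--Yau varieties}, arXiv:2609.22737.

\bibitem[LX24]{LX24}
Y.~Liu and C.~Xu, \emph{A note on Koll\'ar valuations}, arXiv:2406.00228.

\bibitem[LXZ22]{LXZ22}
Y.~Liu, C.~Xu and Z.~Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. (2) \textbf{196} (2022), 507--566.

\bibitem[Pro00]{Pro00}
Yu.~G.~Prokhorov, \emph{Blow-ups of canonical singularities}, Algebra (Moscow, 1998), de Gruyter, 2000; arXiv:math/9810097.

\bibitem[Xu14]{Xu14}
C.~Xu, \emph{Finiteness of algebraic fundamental groups}, Compos. Math. \textbf{150} (2014), 409--414.

\bibitem[Xu20]{Xu20}
C.~Xu, \emph{A minimizing valuation is quasi-monomial}, Ann. of Math. (2) \textbf{191} (2020), 1003--1030.

\bibitem[XZ21]{XZ21}
C.~Xu and Z.~Zhuang, \emph{Uniqueness of the minimizer of the normalized volume function}, Camb. J. Math. \textbf{9} (2021), 149--176.

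\bibitem[XZ25]{XZ25}
C.~Xu and Z.~Zhuang, \emph{Stable degenerations of singularities}, J. Amer. Math. Soc. \textbf{38} (2025); arXiv:2205.10915.

\end{thebibliography}

\end{document}
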